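\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Subordinate solutions using running means]
{Subordinate solutions for perturbed periodic Jacobi matrices using running means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Judge, Naboko and Wood showed that Wigner-von Neumann perturbations of a periodic Jacobi operator produce subordinate solutions at prescribed points inside the spectral bands, provided a finite exceptional set is avoided. We give a short, self-contained proof, both for one point and for countably many. It rests on one substitution involving running means and on an invariant cone in the plane. No Levinson type theorem and no small denominator estimate is needed. The argument also shows that the exceptional set can be dropped.
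\end{abstract}

\maketitle

\section{Introduction}

A classical phenomenon, going back to von Neumann and Wigner \cite{vNW}, is that the equation
$$-y''+\frac{c\sin(2\omega x)}{x}\,y=\omega^2y,\qquad c\neq0,\ \omega>0,$$
has a solution whose amplitude decays like $x^{-|c|/(4\omega)}$. Asymptotics of this kind are usually obtained in two stages. Harris-Lutz transformations \cite{HL} turn the non-resonant oscillations into a summable error, and a theorem of Levinson type (see \cite{BL} for difference equations) then removes the error. Judge, Naboko and Wood \cite{JNW} carried out this programme for periodic Jacobi matrices. Here we prove their main results without making the error summable.

Let $a_n>0$ and $b_n\in\mathbb{R}$, $n\in\mathbb{Z}$, have period $T$, and let $J_T$ be the Jacobi matrix on $l^2(\mathbb{N})$ with off-diagonal entries $a_1,a_2,\dots$ and diagonal entries $b_1,b_2,\dots$. For a real potential $(q_n)$ we study the formal spectral equation
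\begin{equation}\label{eq}
a_{n-1}u_{n-1}+(b_n+q_n)u_n+a_nu_{n+1}=\lambda u_n,\qquad n\geq2.
\end{equation}
Write $\|u\|_N^2:=\sum_{n=1}^N|u_n|^2$. A non-zero solution $u=(u_n)_{n\ge1}$ is \emph{subordinate} if $\|u\|_N/\|v\|_N\to0$ as $N\to\infty$ for each solution $v$ linearly independent of $u$. When $q\equiv0$, the vector $(u_0,u_1)$ is carried to $(u_T,u_{T+1})$ by the monodromy matrix
$$M(\lambda):=B_T(\lambda)\cdots B_1(\lambda),\qquad
B_n(\lambda):=\begin{pmatrix}0&1\\-\frac{a_{n-1}}{a_n}&\frac{\lambda-b_n}{a_n}\end{pmatrix}.$$
Its determinant is $1$ and its trace is a polynomial of degree $T$.

\begin{mydef}
The set of elliptic points is $\sigma_{ell}(J_T):=\{\lambda\in\mathbb{R}:|\Tr M(\lambda)|<2\}$. On this set the quasi-momentum $\theta(\lambda)\in(0,\pi)$ is given by $\Tr M(\lambda)=2\cos\theta(\lambda)$.
\end{mydef}

The following statement contains the first main theorem of Judge, Naboko and Wood \cite[Theorem~3]{JNW}, in which finitely many elliptic points are excluded. The symbol $\asymp$ means that the ratio of the two sides stays between two positive constants.

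\begin{thm}\label{single}
For every $\lambda\in\sigma_{ell}(J_T)$ there is a frequency $\omega\in(0,2\pi)$, satisfying the quantisation condition
\begin{equation}\label{quant}
\omega T+2\theta(\lambda)\in2\pi\mathbb{Z},
\end{equation}
with the following property. Let $\phi\in\mathbb{R}$ be arbitrary, except that at most one value modulo $\pi$ is excluded when $\theta(\lambda)=\frac\pi2$. Then there is $\delta>0$ such that, for every real $c\neq0$, Equation~\eqref{eq} with
\begin{equation}\label{pot}
q_n=\frac{c\sin(n\omega+\phi)}{n}
\end{equation}
has a subordinate solution with $|u_n|+|u_{n+1}|\asymp n^{-|c|/(2\delta)}$. This solution belongs to $l^2$ if and only if $|c|>\delta$.
\end{thm}

\begin{remark}
Both $\omega$ and $\delta$ are read off from the finite sum \eqref{F} below. The other quantisation condition, $\omega T-2\theta(\lambda)\in2\pi\mathbb{Z}$, needs no separate treatment, because \eqref{pot} is unchanged when $(c,\omega,\phi)$ is replaced by $(-c,2\pi-\omega,-\phi)$.
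\end{remark}

The proof has three steps. Section~\ref{s:var} rewrites \eqref{eq} as a first order recurrence in the plane. Section~\ref{s:av} produces a subordinate solution from a condition on two mean values, and Section~\ref{s:res} computes these means. Since no rate of convergence of the means is required, the same criterion applies directly to infinite sums of potentials \eqref{pot}. This gives the second main theorem of \cite{JNW}, on countably many spectral parameters, in Section~\ref{s:mult}. None of the cited results is used in the proofs.

\begin{remark}
The ingredients have the following origins. The variable $z_n$ of Section~\ref{s:var} is, up to normalisation and conjugation, the generalised Pr\"ufer variable of Kiselev, Remling and Simon \cite{KRS}, adapted to Jacobi matrices by Lukic and Ong \cite{LO}. The substitution of Section~\ref{s:av} is a form of the classical averaging transformation \cite{BM}. It differs from the Harris-Lutz transformation in using a running mean instead of the tail of a series. Cone arguments are standard in Poincar\'e-Perron theory (for that theory see \cite{Cof}), and finding a small solution by backward recursion is Miller's method (see \cite{Gau}). For periodic Schr\"odinger operators the quantisation conditions are due to Kurasov and Naboko \cite{KN}, and the decay exponent is known to be given by a Fourier coefficient of the squared Bloch solution (see \cite{NS}). Our contribution is the combination of these ideas. It replaces the explicit monodromy calculations, the repeated Harris-Lutz transformations, the Levinson type theorem, the large-$\lambda$ analysis of an algebraic function and the small denominator estimates of \cite{JNW}.

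Other constructions of embedded eigenvalues for $J_T$ are given in \cite{JNW1,JNW2,LiuO}. There the potential is built from the solution and is not prescribed in the form \eqref{pot}, so they do not yield Theorem~\ref{single}.
\end{remark}

\section{Variation of parameters}\label{s:var}

In this section we describe a real solution of \eqref{eq} by one complex variable.

Fix $\lambda\in\sigma_{ell}(J_T)$ and write $\theta=\theta(\lambda)$. Taking $(\psi_0,\psi_1)$ to be an eigenvector of $M(\lambda)$ for the eigenvalue $e^{i\theta}$, we obtain a bounded solution $\psi=\psi(\lambda)$ of the unperturbed equation with
\begin{equation}\label{floquet}
\psi_{n+T}=e^{i\theta}\psi_n .
\end{equation}
As $e^{i\theta}\neq e^{-i\theta}$, the solutions $\psi$ and $\overline\psi$ are linearly independent, so their Wronskian is a non-zero constant. We scale $\psi$ so that
\begin{equation}\label{norm}
\kappa:=a_n\im\big(\overline{\psi_n}\psi_{n+1}\big)\in\{1,-1\}.
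\end{equation}
We remain free to multiply $\psi$ by a constant of modulus one.

For a real sequence $u$ put $z_n:=\kappa a_n(u_{n+1}\psi_n-u_n\psi_{n+1})$. By \eqref{norm},
\begin{equation}\label{inv}
u_n=\im(\overline{z_n}\psi_n),\qquad u_{n+1}=\im(\overline{z_n}\psi_{n+1}).
\end{equation}
Thus $(u_n,u_{n+1})\mapsto z_n$ is a real-linear bijection from $\mathbb{R}^2$ to $\mathbb{C}$, and $|z_n|\asymp|u_n|+|u_{n+1}|$ because $(a_n)$ and $(\psi_n)$ are bounded. Multiplying \eqref{eq} by $\psi_n$ and the equation for $\psi$ by $u_n$, and subtracting, gives $z_{n-1}-z_n=\kappa q_nu_n\psi_n$. By \eqref{inv}, Equation~\eqref{eq} in the new coordinates is therefore
\begin{equation}\label{zrec}
z_{n-1}=z_n+\frac{\kappa q_n}{2i}\left(\psi_n^2\,\overline{z_n}-|\psi_n|^2z_n\right).
\end{equation}

\section{Application of the averaging procedure}\label{s:av}

Here we show that a decaying solution of \eqref{zrec} can be detected from the mean values of the coefficients. For a sequence of numbers or matrices we write
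$$\mean{f_n}:=\lim_{N\to\infty}\frac1N\sum_{n=1}^Nf_n$$
when the limit exists. We say that the mean \emph{converges rapidly} if the $N$-th average differs from it by $O(1/N)$. This notion serves only to sharpen the rate of decay.

\begin{lemma}\label{cone}
Let $(A_n)_{n\geq1}$ be a bounded sequence of real $2\times2$ matrices with mean $A=\diag(\gamma,-\gamma)$, where $\gamma>0$. Then, for some $n_0$, the recurrence
\begin{equation}\label{sys}
z_{n-1}=\left(I+\frac{A_n}{n}\right)z_n,\qquad n>n_0,
\end{equation}
has a solution in $\mathbb{R}^2$ with $\|z_n\|=n^{-\gamma+o(1)}$. If the mean converges rapidly, then $\|z_n\|\asymp n^{-\gamma}$.
\end{lemma}

\begin{proof}
We use the maximum norm on $\mathbb{R}^2$ and the corresponding operator norm. Put
$$G_n:=\frac1n\sum_{j=1}^n(A_j-A),\qquad w_n:=(I+G_n)z_n .$$
Then $G_n\to0$ and $n(G_n-G_{n-1})=A_n-A-G_{n-1}$, so \eqref{sys} gives
$$n(w_{n-1}-w_n)=(I+G_{n-1})A_nz_n-n(G_n-G_{n-1})z_n=\big(A+G_{n-1}(I+A_n)\big)z_n .$$
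For large $n$ the matrix $I+G_n$ is invertible, and \eqref{sys} is equivalent to
\begin{equation}\label{wsys}
w_{n-1}=\left(I+\frac{A+R_n}{n}\right)w_n,\qquad
R_n:=\big(G_{n-1}(I+A_n)-AG_n\big)(I+G_n)^{-1}.
\end{equation}
Here $\varepsilon_n:=\|R_n\|\to0$. Fix $n_0\geq\gamma$ so large that $I+G_n$ is invertible and $\varepsilon_n\leq\gamma$ for all $n\geq n_0$.

Write $w_n=(x_n,y_n)$ and let $K:=\{(x,y):|y|\leq x\}$. If $n>n_0$ and $w_n\in K$, then $\|w_n\|=x_n$, and \eqref{wsys} gives
\begin{equation}\label{step}
\left|x_{n-1}-\left(1+\frac\gamma n\right)x_n\right|\leq\frac{\varepsilon_n}{n}x_n,\qquad
|y_{n-1}|\leq\left(1-\frac\gamma n+\frac{\varepsilon_n}{n}\right)x_n .
\end{equation}
Hence $|y_{n-1}|\leq x_n\leq x_{n-1}$. In other words, a backward step preserves the cone $K$ and does not decrease the norm there.

For each $m>n_0$ solve \eqref{wsys} backwards from $w_m=(1,0)$, and rescale so that $x_{n_0}=1$. The resulting vectors $w_{n_0},\dots,w_m$ lie in $K$ and have norm at most $1$. Letting $m\to\infty$ along a diagonal subsequence, we obtain a solution $(w_n)_{n\geq n_0}$ lying in $K$ with $x_{n_0}=1$. No $w_n$ vanishes, since $w_{n_0}$ is a linear image of it. So $x_n>0$, and by \eqref{step}
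$$\log x_{n-1}-\log x_n=\frac\gamma n+O\left(\frac{\varepsilon_n}{n}+\frac1{n^2}\right).$$
Summation gives $\log x_n=-\gamma\log n+o(\log n)$. If the mean converges rapidly, then $\varepsilon_n=O(1/n)$ and the error is $O(1)$. Since $\|z_n\|\asymp\|w_n\|=x_n$, both claims follow.
\end{proof}

\begin{prop}\label{crit}
Let $\lambda\in\sigma_{ell}(J_T)$ and $q_n=V_n/n$, where $(V_n)$ is real and bounded. Suppose that the following two means exist and satisfy
$$\mean{V_n|\psi_n|^2}=0,\qquad \gamma:=\tfrac12\left|\mean{V_n\psi_n^2}\right|>0 .$$
Then \eqref{eq} has a subordinate solution with $|u_n|+|u_{n+1}|=n^{-\gamma+o(1)}$. If both means converge rapidly, then $|u_n|+|u_{n+1}|\asymp n^{-\gamma}$.
\end{prop}

\begin{proof}
Multiply $\psi$ by a constant of modulus one so that $\mean{V_n\psi_n^2}=2i\kappa\gamma$. After identifying $\mathbb{C}$ with $\mathbb{R}^2$, Equation~\eqref{zrec} has the form \eqref{sys} with
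$$A_nz=\frac{\kappa V_n}{2i}\left(\psi_n^2\,\overline z-|\psi_n|^2z\right).$$
These real-linear maps are bounded, and their mean is $z\mapsto\gamma\overline z$, that is, $\diag(\gamma,-\gamma)$. Lemma~\ref{cone} and \eqref{inv} give a real solution $(u_n)_{n\geq n_0}$ of the stated size, which we continue down to $n=1$ by \eqref{eq}.

If $v$ is a solution linearly independent of $u$, then $W:=a_n(u_nv_{n+1}-u_{n+1}v_n)$ is a non-zero constant. Summing over $1\leq n<N$ and using the Cauchy-Schwarz inequality gives $(N-1)|W|\leq2(\max_na_n)\|u\|_N\|v\|_N$. Since $u_n\to0$, it follows that
\[
\frac{\|u\|_N}{\|v\|_N}\leq\frac{2\max_na_n}{|W|}\cdot\frac{\|u\|_N^2}{N-1}\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Quantisation conditions and resonance}\label{s:res}

In this section we compute the two means for the potential \eqref{pot} and complete the proof of Theorem~\ref{single}.

Suppose that $f_{n+T}=\zeta f_n$ for all $n$, where $|\zeta|=1$. If $\zeta\neq1$, the partial sums of $(f_n)$ are bounded (sum a geometric progression), so $\mean{f_n}=0$. If $\zeta=1$, the mean is the average over a period. In both cases the mean converges rapidly. By \eqref{floquet} this applies to $e^{\pm in\omega}|\psi_n|^2$ and $e^{\pm in\omega}\psi_n^2$ for every real $\omega$, and gives
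\begin{equation}\label{diagmean}
\mean{\sin(n\omega+\phi)|\psi_n|^2}=0\qquad\text{if }\omega T\notin2\pi\mathbb{Z},
\end{equation}
as well as
\begin{equation}\label{F}
F_\lambda(\omega):=\mean{e^{in\omega}\psi_n^2}=
\begin{cases}
\frac1T\sum_{n=1}^Te^{in\omega}\psi_n^2&\text{if \eqref{quant} holds},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
Consequently
\begin{equation}\label{beta}
\beta_\lambda(\omega,\phi):=\mean{\sin(n\omega+\phi)\psi_n^2}
=\frac{e^{i\phi}F_\lambda(\omega)-e^{-i\phi}F_\lambda(-\omega)}{2i}.
\end{equation}
We call $\omega$ \emph{resonant} for $\lambda$ if $F_\lambda(\omega)\neq0$. A resonant frequency satisfies \eqref{quant}, and hence $\omega T\notin2\pi\mathbb{Z}$, because $0<2\theta<2\pi$.

\begin{lemma}\label{res}
Let $\lambda\in\sigma_{ell}(J_T)$.
\begin{enumerate}
\item[(i)] Some $\omega\in(0,2\pi)$ is resonant for $\lambda$.
\item[(ii)] If $\theta(\lambda)\neq\frac\pi2$, then $|\beta_\lambda(\omega,\phi)|$ is independent of $\phi$ for every $\omega$, and it equals $\frac12|F_\lambda(\omega)|$ when $\omega$ is resonant.
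\item[(iii)] If $\theta(\lambda)=\frac\pi2$ and $\omega$ is resonant, then $\beta_\lambda(\omega,\phi)=0$ for at most one $\phi$ modulo $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The numbers $F_\lambda\big((2\pi k-2\theta)/T\big)$, $k=1,\dots,T$, are the discrete Fourier coefficients of the non-zero $T$-periodic sequence $e^{-2in\theta/T}\psi_n^2$. They cannot all vanish.

(ii) If $F_\lambda(\omega)$ and $F_\lambda(-\omega)$ were both non-zero, adding the two quantisation conditions would give $4\theta\in2\pi\mathbb{Z}$, that is, $\theta=\frac\pi2$. So at most one of the two terms in \eqref{beta} is non-zero.

(iii) The equation $\beta_\lambda(\omega,\phi)=0$ reads $e^{2i\phi}=F_\lambda(-\omega)/F_\lambda(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}]
Take any resonant $\omega\in(0,2\pi)$. By Lemma~\ref{res}, $\beta_\lambda(\omega,\phi)\neq0$ for all $\phi$, apart from the exception in the statement. Put $\delta:=1/|\beta_\lambda(\omega,\phi)|$. By \eqref{diagmean} and \eqref{beta}, Proposition~\ref{crit} applies to $V_n=c\sin(n\omega+\phi)$, with rapidly converging means and $\gamma=|c|/(2\delta)$. The solution lies in $l^2$ exactly when $\gamma>\frac12$, that is, when $|c|>\delta$.
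\end{proof}

\begin{remark}
For comparison with \cite{JNW}, scale $\psi$ for a moment so that $\psi_1=1$. The two brackets in the definition of $D_j(\lambda)$ in that paper then equal $\psi_{T-j}$ and $e^{-i\theta}a_{T-j}\psi_{T-j}/a_T$. Hence its function $E(\lambda;k)$ is a non-zero multiple of $F_\lambda\big((2\pi k-2\theta)/T\big)$, and the frequencies for which $E(\lambda;k)\neq0$ are precisely our resonant ones. Thus Lemma~\ref{res}(i) confirms the expectation, stated in \cite[Section~6]{JNW}, that these functions have no common root in $\sigma_{ell}(J_T)$.
\end{remark}

\section{Multiple subordinate solutions}\label{s:mult}

Finally we treat countably many spectral parameters at once. The next statement contains \cite[Theorem~11]{JNW}, where it is assumed in addition that $\theta(\lambda_l)\neq\frac\pi2$ and that no $\lambda_l$ is a root of a certain algebraic function.

\begin{thm}\label{multi}
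Let $S\subseteq\mathbb{N}$ and $\lambda_l\in\sigma_{ell}(J_T)$ for $l\in S$. Let $\omega_l$ be any resonant frequency for $\lambda_l$, so that $\omega_lT+2\theta(\lambda_l)\in2\pi\mathbb{Z}$. Let $\phi_l\in\mathbb{R}$ be arbitrary, except that the value in Lemma~\ref{res}(iii) is excluded when $\theta(\lambda_l)=\frac\pi2$. Then there is a strictly positive summable sequence $(c_l)_{l\in S}$ such that \eqref{eq} with
$$q_n=\sum_{l\in S}\frac{c_l\sin(n\omega_l+\phi_l)}{n}$$
has a decaying subordinate solution for every $\lambda\in\Lambda:=\{\lambda_l:l\in S\}$. One may take $c_l=t^l$ for any $t\in(0,1)$ outside a countable set.

Moreover, if $\theta(\lambda_l)\neq\frac\pi2$ for all $l$, there is a strictly positive summable sequence $(c_l)_{l\in S}$ which serves for all choices of the phases $\phi_l$ simultaneously.
\end{thm}

\begin{proof}
For summable $(c_l)$ the series defining $V_n=nq_n$ converges uniformly in $n$, so $(V_n)$ is bounded and means may be taken term by term. For $\lambda\in\Lambda$ and $\psi=\psi(\lambda)$, Equations~\eqref{diagmean} and \eqref{beta} give
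\begin{equation}\label{sum}
\mean{V_n|\psi_n|^2}=0,\qquad\mean{V_n\psi_n^2}=\sum_{l\in S}c_l\,\beta_\lambda(\omega_l,\phi_l).
\end{equation}
By Proposition~\ref{crit} we need only make the last sum non-zero for each $\lambda\in\Lambda$. The power series
$$f_\lambda(t):=\sum_{l\in S}\beta_\lambda(\omega_l,\phi_l)\,t^l$$
has coefficients bounded by $\max_n|\psi_n|^2$. By Lemma~\ref{res} the coefficient of $t^l$ is non-zero when $\lambda_l=\lambda$. So $f_\lambda$ has at most countably many zeros in $(0,1)$, and $c_l=t^l$ works whenever $t$ avoids the zeros of all the $f_\lambda$, $\lambda\in\Lambda$.

For the last assertion put $\tau(\lambda):=|\Tr M(\lambda)|$. If $\beta_\lambda(\omega_l,\phi_l)\neq0$, then \eqref{F} and \eqref{beta} give $\theta(\lambda)\equiv\pm\theta(\lambda_l)$ modulo $\pi$, and so $\tau(\lambda)=\tau(\lambda_l)$. We may therefore let $t$ depend on $\tau$: if $c_l=(t_{\tau(\lambda_l)})^l$ with all $t_\tau\in(0,\frac12]$, the sum in \eqref{sum} equals $f_\lambda(t_{\tau(\lambda)})$. Each value $\tau$ is taken at no more than $2T$ points of $\Lambda$. Choose $t_\tau$ so small that, for each of these points, the first non-zero term of $f_\lambda(t_\tau)$ exceeds in modulus the sum of the moduli of the other terms. This condition involves only the numbers $|\beta_\lambda(\omega_l,\phi_l)|$, which by Lemma~\ref{res}(ii) do not depend on the phases.
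\end{proof}

\begin{remark}
Multiplying the potential by $c>0$ multiplies each exponent $\gamma$ by $c$. For finite $S$, the subordinate solutions therefore all lie in $l^2$ once $c$ is large.
\end{remark}

\begin{remark}
Subordinate solutions of size $n^{-\gamma+o(1)}$ persist when a real sequence $(r_n)\in l^1$ is added to the potential. Indeed, for $q=r$ Equation~\eqref{zrec} reads $z_{n-1}=(I+P_n)z_n$ with $\sum_n\|P_n\|<\infty$. For each $\zeta\in\mathbb{C}$ the convergent product $z_n=(I+P_{n+1})(I+P_{n+2})\cdots\zeta$ is a solution tending to $\zeta$. Taking $\zeta=-i$ and $\zeta=1$ and using \eqref{inv}, we obtain the real and imaginary parts of a solution $\widetilde\psi_n=\psi_n+o(1)$ of the equation with diagonal $b_n+r_n$. It is bounded, satisfies \eqref{norm}, and gives the same two means as $\psi$. These are the only properties of $\psi$ used in deriving \eqref{zrec} and the first assertion of Proposition~\ref{crit}. That assertion therefore holds with $b_n+r_n$ in place of $b_n$.
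\end{remark}

\end{document}
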